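\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Conj}[Prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}} \def\A{{\mathbb A}} \def\K{{\mathbb K}}
\def\Qb{\overline{\Q}} \def\e{\varepsilon}
\def\bG{\mathbf G} \def\bT{\mathbf T} \def\bX{\mathbf X}
\def\bZ{\mathbf Z} \def\ba{\mathbf a} \def\fg{{\mathfrak g}}
\def\cC{{\mathcal C}} \def\cE{{\mathcal E}} \def\cL{{\mathcal L}}
\def\cM{{\mathcal M}} \def\cP{{\mathcal P}}
\def\poly{\operatorname{poly}} \def\disc{\operatorname{disc}}
\def\dist{\operatorname{dist}} \def\ad{\operatorname{ad}}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title[A short proof of Galois lower bounds]{From heights to Galois
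orbits of special points on Shimura varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binyamini, Schmidt and Yafaev proved that sub-polynomial upper bounds
for the heights of special points on a Shimura variety imply polynomial
lower bounds for their Galois orbits. Their argument rests on
Binyamini's counting theorem for foliations. We give a short proof, for
every Shimura variety, in which that theorem is replaced by the box
principle and the uniqueness theorem for linear differential equations.
No multiplicity estimates, Weierstrass polydiscs or o-minimality are
needed.
\end{abstract}
\maketitle

\section{Introduction}

Our conventions on Shimura varieties are those of \cite{Milne}. Fix a
Shimura datum $(\bG,\bX)$ with $\bG$ adjoint, a compact open subgroup
$K\subset\bG(\A_f)$ and a connected component $X$ of $\bX$. Put
$\Gamma=K\cap\bG(\Q)^+$ and let
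\[
  \pi\colon X\longrightarrow S:=\Gamma\backslash X
\]
be the quotient map. Thus $S$ is a connected component of
$Sh_K(\bG,\bX)$, with a canonical model over a number field $F$. We
write $n=\dim S$ and disregard the trivial case $n=0$.

Let $p=\pi(x)$ be a special point. Its Mumford--Tate group is a torus
$\bT$. Denote by $L$ the splitting field of $\bT$, by $d_L$ the absolute
value of the discriminant of $L$, and by $K^m_\bT$ the maximal compact
subgroup of $\bT(\A_f)$. Put $K_\bT=K\cap\bT(\A_f)$.

\begin{Def}[\cite{BSY}]
The \emph{discriminant} of $p$ is $\disc(p)=[K^m_\bT:K_\bT]\,d_L$.
\end{Def}

The Pila--Zannier approach to the Andr\'e--Oort conjecture requires the
degree of $p$ to be at least a fixed power of $\disc(p)$. Tsimerman
\cite{Tsimerman} obtained this for $\mathcal A_g$ from a height bound,
by means of the Masser--W\"ustholz isogeny estimates. Binyamini, Schmidt
and Yafaev \cite{BSY} showed that for every $S$ it follows from the
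height bound below.

\begin{Conj}[\cite{BSY}]\label{conj}
For every $\e>0$, the special points $p\in S$ satisfy
$h(p)=O_{S,\e}(\disc(p)^\e)$.
\end{Conj}

\begin{Rem}\label{rem:heights}
Here $h$ is the absolute logarithmic Weil height with respect to a
locally closed embedding in a projective space. Any morphism $\varphi$
of quasi-projective varieties over $\Qb$ satisfies
$h(\varphi(a))\ll h(a)+1$, and a finite one also satisfies
$h(a)\ll h(\varphi(a))+1$. In particular the embedding is immaterial.
\end{Rem}

The purpose of this paper is to give a simpler proof of their theorem.

\begin{Thm}[{\cite[Theorem 1]{BSY}}]\label{thm:main}
If Conjecture~\ref{conj} holds for $S$, then there are $C,\epsilon>0$,
depending only on $S$ and $F$, such that every special point $p\in S$
satisfies
\[
  [F(p):F]>C\disc(p)^\epsilon .
\]
\end{Thm}

A proof of Conjecture~\ref{conj} was subsequently given by Pila, Shankar
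and Tsimerman \cite{PST}. Guo and Zhao \cite{GZ} have given another,
which also addresses gaps that they report in the first. Both papers
reach the Andr\'e--Oort conjecture through Theorem~\ref{thm:main}, and
we use neither.

As in \cite{BSY}, what is actually proved is an unconditional
inequality. Let $S(p)$ be the set of those points
$[x,t]\in Sh_K(\bG,\bX)$, with $t\in\bT(\A_f)$, which lie in $S$.

\begin{Prop}\label{prop:refined}
There are $C,\kappa>0$, depending only on $S$ and $F$, such that every
special point $p\in S$ satisfies
\[
  \disc(p)<C\Bigl([F(p):F]+\max_{q\in S(p)}h(q)\Bigr)^\kappa .
\]
\end{Prop}

The difficulty lies in a counting statement. Regard $X$ as an open
subset of its compact dual $\check X$, a projective variety over $F$.
For $H\ge2$ let $Z(H)$ be the set of $s\in S(\Qb)$ that have an
algebraic preimage $x\in X$ with
\[
  [F(x,s):F]\le H,\qquad h(x)\le H,\qquad h(s)\le H.
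\]
We write $\poly(H)$ for a quantity bounded by $H^c$. Unless indicated
otherwise, the exponent $c$ and all implied constants depend only on
$S$, $F$ and choices made once and for all.

\begin{Thm}\label{thm:count}
We have $\#Z(H)=\poly(H)$.
\end{Thm}

This contains \cite[Theorem 3]{BSY}, since $\pi$ has fibres of bounded
size on a fundamental set. The proof in \cite{BSY}, the only earlier one
that we know, applies Binyamini's counting theorem for foliations
\cite{Bin}, together with the definability of $\pi$ in an o-minimal
structure \cite{KUY}. Binyamini's theorem in turn uses the multiplicity
estimates of Gabrielov and Khovanskii, the multiplicity operators of
Binyamini and Novikov, and Brownawell's Diophantine \L ojasiewicz
inequality. These feed a simultaneous induction which bounds
intersections of leaves with an algebraic variety $V$ and covers such
intersections by Weierstrass polydiscs.

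We do not analyse the intersection of $V$ with the graph of $\pi$ at
all. Let $k=\dim V$ and let $\Phi$ be a holomorphic function vanishing
on the graph. By the box principle, the $k+1$ functions
$z_1,\dots,z_k,\Phi$ satisfy on $V$ a very accurate approximate relation
$\sum_j Q_j(z_1,\dots,z_k)\Phi^j\approx0$, with integer polynomials
$Q_j$. Dividing by the lowest power of $\Phi$ that occurs, we find that
its coefficient is very small on the graph, and so vanishes at the
points to be counted. For the division it is enough that $\Phi$ be not
too small on a single disc in $V$ around each point, and this disc may
have exponentially small radius. A bounded number of derivatives
provides such a disc, because the periods satisfy a \emph{linear}
differential equation and $X$ is bounded.

Several ingredients are borrowed. Obtaining Galois bounds from counting
is Schmidt's idea \cite{Schmidt}, and Section~\ref{sec:deduction}
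follows the deduction in \cite{BSY}. That paper is also our source for
the use of regular singularities, the logarithmic subdivision near the
boundary, and the appeal to the boundedness of $X$ in
Lemma~\ref{lem:curves}. Descent through hypersurfaces is the method of
\cite{PW,BN}. The box principle was used for point counting in
\cite{Wilkie,Habegger,Bin}, and auxiliary functions that are small on a
polydisc appear in \cite{Wald}. Lower bounds for derivatives along a
trajectory are central to \cite{Bin2}; ours come from linear algebra in
the manner of Siegel and Shidlovskii \cite{Shid}. We have not found the
division argument (Proposition~\ref{prop:aux}) in the literature.

The substantial results that we quote are all used in \cite{BSY} as
well. They are the theory of canonical models, resolution of
singularities, and statements (I)--(III) below.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:deduction}

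Here we derive Proposition~\ref{prop:refined} and Theorem~\ref{thm:main}
from Theorem~\ref{thm:count}.

Shrinking $K$ replaces $S$ by a finite cover. Lifting a point to this
cover multiplies its degree and $h+1$ by bounded factors
(Remark~\ref{rem:heights}). If $p'$ lifts a special point $p$, then
$\disc(p')\ge\disc(p)$, and the set attached to $p'$ maps into $S(p)$.
In proving Proposition~\ref{prop:refined} and Theorem~\ref{thm:count} we
may therefore assume that $K$ is a product of local factors and is neat
in the sense of \cite[0.6]{Pink}. Then $S$ is smooth and $\pi$ is a
covering map.

Let $p=\pi(x)$ be special and put $d=\disc(p)$. As $\bG$ is adjoint, the
stabiliser of $x$ in $\bG(\R)$ is compact, and hence so is $\bT(\R)$.
Minkowski's bound for finite subgroups of $\mathrm{GL}_r(\Q)$ shows that
$[L:\Q]$ and the order of the finite group $\bT(\Q)\cap K_\bT^m$ are
bounded. The point $x\in\check X$ is defined over $LF$, since its Hodge
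cocharacter factors through $\bT$. We need two known estimates.

\begin{enumerate}
\item[(I)] \emph{There is $\alpha>0$, independent of $p$, such that
$\#\bigl(\bT(\Q)\backslash\bT(\A_f)/K_\bT^m\bigr)\gg d_L^{\alpha}$.}

This is \cite[Th\'eor\`eme 2.3]{UY}; see also \cite{Tsimerman1}. The
regulator appearing there is $1$ because $\bT(\R)$ is compact, and the
factor exponential in the number of primes dividing $d_L$ is
$\gg_\e d_L^{-\e}$.

\item[(II)] \emph{The preimage $x\in X$ of $p$ can be chosen with
$h(x)\ll1+\log d$.}

This is \cite[Theorem 1.4]{DO}, with the free parameter there set to
$1$. It is stated for the group $K\cap\bG(\Q)$; passing to the subgroup
$\Gamma$, of finite index, changes $h(x)$ by $O(1)$.
\end{enumerate}

\begin{Prop}\label{prop:many}
All points of $S(p)$ are special, have discriminant $d$, and are defined
over the compositum $L\cdot F(p)$. Moreover
$\#S(p)\gg d^{\min(1,\alpha)}$.
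\end{Prop}

\begin{proof}
If $[x,t]\in S$, then $t=gk$ with $g\in\bG(\Q)$, $k\in K$ and
$g^{-1}x\in X$, so that $[x,t]=\pi(g^{-1}x)$. The Mumford--Tate group of
$g^{-1}x$ is $g^{-1}\bT g$, and
$gKg^{-1}\cap\bT(\A_f)=tKt^{-1}\cap\bT(\A_f)=K_\bT$. Hence
$\disc([x,t])=d$. This does not use neatness.

Next we check that $t\mapsto[x,t]$ is injective on the group
$\cC=\bT(\Q)\backslash\bT(\A_f)/K_\bT$. Suppose that $t'=gtk$, where
$k\in K$ and $g\in\bG(\Q)$ fixes $x$. Then $g$ lies in the centraliser
$\bZ$ of $\bT$, and $\bZ(\R)$ is compact. It follows that
$k\in\bZ(\A_f)$, and that $g$ and $k^{-1}$ have the same image in
$(\bZ/\bT)(\A_f)$. This image is rational and lies in a compact subgroup
of $(\bZ/\bT)(\R\times\A_f)$, so it has finite order. It is also neat,
hence trivial. Thus $g\in\bT(\Q)$ and $k\in K_\bT$.

By the definition of the canonical model, an automorphism $\sigma$ of
$\Qb$ over $LF$ acts by $\sigma[x,t]=[x,t_\sigma t]$ for some
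$t_\sigma\in\bT(\A_f)$. If $\sigma$ fixes $p=[x,1]$, then $t_\sigma$ is
trivial in $\cC$, and so $\sigma$ fixes every point of $S(p)$.

Finally, (I) and the bound for $\bT(\Q)\cap K^m_\bT$ give
$\#\cC\gg[K^m_\bT:K_\bT]\,d_L^\alpha$. We have $[x,t]\in S$ whenever
$t\in\bG(\Q)^+K$. By strong approximation $\bG(\Q)^+K$ is a subgroup of
finite index in $\bG(\A_f)$ (see \cite[\S2.1]{Deligne}), so
$\#S(p)\gg\#\cC$.
\end{proof}

Put $f=[F(p):F]$ and $h_0=\max_{q\in S(p)}h(q)$. By
Proposition~\ref{prop:many} and (II), we have $S(p)\subset Z(H)$ for
some $H\ll f+h_0+\log d$. Theorem~\ref{thm:count} then gives
\[
  d^{1/\kappa}\ll f+h_0+\log d
\]
for a constant $\kappa>0$. The term $\log d$ is absorbed by the left
side when $d$ is large, and by $f\ge1$ otherwise. This proves
Proposition~\ref{prop:refined}.

Now let $K$ be arbitrary again and assume Conjecture~\ref{conj}. All
points of $S(p)$ have discriminant $d$, so $h_0\ll d^{1/(2\kappa)}$.
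Proposition~\ref{prop:refined} then yields $f\gg d^{1/\kappa}$, which is
Theorem~\ref{thm:main}.

\section{An auxiliary polynomial}

This section does not involve Shimura varieties. The degree of an
algebraic point $z\in\C^N$ is $[\Q(z):\Q]$. We use two standard facts
about heights \cite[\S1.5]{BG}. If an integer polynomial $Q$ has degree
at most $D$, and the absolute values of its coefficients have sum at
most $\ell$, then
\begin{equation}\label{eq:height}
  h\bigl(Q(\beta_1,\dots,\beta_\nu)\bigr)\le\log\ell+D\sum_i h(\beta_i).
\end{equation}
Also, every algebraic number $\beta\ne0$ satisfies Liouville's
inequality
\begin{equation}\label{eq:liouville}
  \bigl|\log|\beta|\bigr|\le[\Q(\beta):\Q]\,h(\beta).
\end{equation}
Polydiscs are closed, and $cB$ is the polydisc concentric with $B$ whose
radii are $c$ times as large. A map is called holomorphic on a closed
set if it is so on a neighbourhood of it.

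\begin{Prop}\label{prop:aux}
Let $A\ge2$, and let $V\subset\C^N$ be an algebraic variety of pure
dimension $k\ge1$ and degree at most $A$. Let $B\subset\C^N$ be a
polydisc and $\Phi$ a holomorphic function on $2B$, such that $\Phi$ and
the coordinates $z_1,\dots,z_N$ are bounded by $e^A$ on $2B$. Let
$\Sigma$ be a set of zeros of $\Phi$ which are algebraic, of degree and
height at most $A$. Suppose that for each $z\in\Sigma$ there is a
holomorphic map $\phi\colon\{|\tau|\le1\}\to V\cap B$ with
\begin{equation}\label{eq:disc}
  \phi(0)=z,\qquad \max_{|\tau|\le1/2}|\Phi(\phi(\tau))|\ge e^{-A}.
\end{equation}
Then some nonzero $Q\in\Z[z_1,\dots,z_k]$ of degree $O_N(A^{2k+3})$
vanishes on $\Sigma$.
\end{Prop}

\begin{proof}
Constants in this proof depend only on $N$. Let $D\ge2$ be an integer
and let $M\ge AD$; both are chosen at the end. For
$R\in\Z[z_1,\dots,z_k,y]$ write $\widetilde R=R(z_1,\dots,z_k,\Phi)$.

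There are $2^{D^{k+2}}$ polynomials $R$ of degree less than $D$ in each
variable with coefficients in $\{0,\dots,2^D-1\}$. For each of them
$|\widetilde R|\le e^{O(M)}$ on $2B$. By Cauchy's inequality, the part
of degree $j$ of the Taylor series of $\widetilde R$ at the centre of
$B$ is at most $2^{-j}e^{O(M)}$ on $B$. So $\widetilde R$ is within
$e^{-M}$, on $B$, of a Taylor polynomial of degree $O(M)$.

The polynomials of degree at most $j$ restrict on $V$ to a space of
dimension at most $\binom{j+k}{k}\deg V$, by the standard bound for
Hilbert functions \cite{Chardin}. With the supremum norm on $V\cap B$,
our Taylor polynomials therefore lie in a ball of radius $e^{O(M)}$ in a
normed space of dimension $O(AM^k)$. Comparing volumes, this ball
contains at most $e^{O(AM^{k+1})}$ points at mutual distances greater
than $e^{-M}$. Hence, if
\begin{equation}\label{eq:box}
  D^{k+2}\ge c_1AM^{k+1}
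\end{equation}
for a suitable constant $c_1$, two of our polynomials have Taylor
polynomials at distance at most $e^{-M}$. Their difference is a
polynomial $R\ne0$, with coefficients of absolute value less than $2^D$,
such that
\[
  |\widetilde R|\le3e^{-M}\quad\text{on }V\cap B.
\]
Write $R=y^jR_1$, where $j<D$ and $Q:=R_1(z_1,\dots,z_k,0)\ne0$.

Let $z\in\Sigma$ and take $\phi$ as in \eqref{eq:disc}. The function
$A-\log|\Phi\circ\phi|$ is nonnegative and superharmonic, and it is at
most $2A$ at some point $\tau_0$ with $|\tau_0|\le1/2$. The Poisson
kernel at $\tau_0$ is at least $1/3$, so the mean of this function on
the unit circle is at most $6A$. Thus the mean of
$-\log|\Phi\circ\phi|$ is at most $5A$. Since $\Phi(z)=0$ we have
$Q(z)=\widetilde R_1(\phi(0))$, and by subharmonicity
\[
  \log|Q(z)|\le\int_0^{2\pi}
  \bigl(\log|\widetilde R|-j\log|\Phi|\bigr)(\phi(e^{i\vartheta}))\,
  \frac{d\vartheta}{2\pi}\le\log3-M+5AD.
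\]
On the other hand $Q(z)$ has degree at most $A$, and height $O(AD)$ by
\eqref{eq:height}. By \eqref{eq:liouville}, either $Q(z)=0$ or
$\log|Q(z)|\ge-O(A^2D)$. Taking $M=c_2A^2D$ with $c_2$ large forces
$Q(z)=0$. Condition \eqref{eq:box} now reads
$D\ge c_1c_2^{k+1}A^{2k+3}$, and we take the least such $D$.
\end{proof}

\section{Counting points: proof of Theorem~\ref{thm:count}}

Recall that $K$ is neat. We first lift $Z(H)$ to a union of $\poly(H)$
sets, each contained in a polydisc, and then cut each set down by means
of Proposition~\ref{prop:aux}.

\subsection{The domain}

Let $\fg$ be the Lie algebra of $\bG$ and put $E=\bigwedge^n\fg$, of
dimension $m+1$ say. A point $x\in X$ gives a Hodge decomposition
$\fg_\C=\fg_x^{1,-1}\oplus\fg_x^{0,0}\oplus\fg_x^{-1,1}$. The map
$x\mapsto\bigwedge^n\fg_x^{1,-1}$ is the restriction of an equivariant
closed embedding $\check X\to\mathbb P(E)$ defined over $F$.

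Fix $x_0\in X$. By Harish-Chandra's theorem \cite[VIII.7]{Helgason},
$X=\exp(\mathcal D)x_0$ for a bounded set
$\mathcal D\subset\fg_{x_0}^{-1,1}$. Since $\fg_{x_0}^{-1,1}$ lowers the
Hodge degree, the closure of $X$ misses the hyperplane spanned by the
Hodge components of $E_\C$ other than the line
$\bigwedge^n\fg_{x_0}^{1,-1}$. Being compact, it also misses a nearby
hyperplane defined over $\Qb$. We may therefore fix a basis of $E_{\Qb}$
in which the points of $X$ have the form $(1:x_1:\dots:x_m)$ with all
$|x_i|<1$. In this way $X\subset\C^m$. Let $\cM$ be the space of complex
matrices with rows and columns indexed by $0,\dots,m$, with the operator
norm.

\begin{Lem}\label{lem:curves}
There is $c_0>0$ such that every $g\in\cM$ with $\norm{g-1}<c_0$ is
invertible, and the set $\{(gx,\pi(x)):x\in X\}$ contains no germ of an
algebraic curve of $\C^m\times S$.
\end{Lem}

\begin{proof}
Choose $c_0<1$ so small that $gX$ is still a bounded subset of $\C^m$.
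Let $(u,v)\colon C\to\C^m\times S$ be a morphism from a smooth connected
algebraic curve, sending some open disc into the set in question. On
this disc $g^{-1}u$ is a lift of $v$ to $X$. The lift extends to a
holomorphic map $\tilde v$ from the universal cover of $C$ to $X$, and
$u=g\tilde v$ everywhere by analytic continuation. So $u$ is bounded on
$C$, hence constant. Then $\tilde v$ and $v$ are constant too.
\end{proof}

\subsection{The period matrix}

Consider the flat bundle $\cE=\Gamma\backslash(X\times E_\C)$ on $S$,
and its line subbundle $\cL$ with fibres $\bigwedge^n\fg_x^{1,-1}$. We
use the following fact; see \cite[Chapter III, Theorems 4.3 and
5.1]{Milne2} and \cite[\S5.2]{DLLZ}.

\begin{enumerate}
\item[(III)] \emph{The bundle $\cE$, its flat connection and the
subbundle $\cL$ are algebraic and defined over $\Qb$, and the connection
has regular singularities.}
\end{enumerate}

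Cover $S$ by affine open sets $U$ over $\Qb$, on each of which $\cE$ has
a frame over $\Qb$ whose first member generates $\cL$. On $\pi^{-1}(U)$
the members of the frame are functions with values in $E_\C$. They form
the columns of an invertible holomorphic matrix $Y$, such that
\begin{equation}\label{eq:Y}
  dY=Y\,\pi^*\Omega,\qquad
  \bigl(Y_{00}(x):\dots:Y_{m0}(x)\bigr)=(1:x_1:\dots:x_m).
\end{equation}
Here $\Omega$ is a matrix of regular one-forms on $U$, defined over
$\Qb$.

Compactify each $U$ by a divisor with simple normal crossings. Cover the
compactification by finitely many small coordinate neighbourhoods,
adapted to this divisor, whose coordinates are rational functions over
$\Qb$. For each of them, shrink $U$ to the part lying in an affine open
set that contains the neighbourhood and on which the coordinates are
regular. After rescaling we obtain finitely many pairs $(U,\cP)$ with
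the following properties.
\begin{itemize}
\item $U$ is as above, and is embedded over $\Qb$ as a closed subvariety
of some $\C^l$, with coordinates $s_1,\dots,s_l$.
\item $\cP\subset U$ is open in the complex topology, and
$(s_1,\dots,s_n)$ maps it biholomorphically onto
$\{|s_1|,\dots,|s_n|<5,\ s_1\cdots s_b\ne0\}$, for some $0\le b\le n$.
\item The subsets $\cP'=\{s\in\cP:|s_1|,\dots,|s_n|<1\}$ cover $S$.
\end{itemize}
It suffices to bound $\#(Z(H)\cap\cP')$ for one such pair. Let
$\K\supset F$ be a number field over which all these data are defined,
and write the entries of $\Omega$ as polynomial one-forms over $\K$.

The universal cover $\widetilde\cP$ is a product of half-planes and
discs, with coordinates $\log s_1,\dots,\log s_b,s_{b+1},\dots,s_n$. Fix
a lift $\psi\colon\widetilde\cP\to X$ of the map $\widetilde\cP\to S$.
Flat sections of a regular singular connection, and of its dual, have
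moderate growth \cite[II, Th\'eor\`eme 4.1]{Deligne2}. Hence there is a
constant $c$ such that
\begin{equation}\label{eq:growth}
  \norm{(Y\circ\psi)^{\pm1}}\ll|s_1\cdots s_b|^{-c}
\end{equation}
on the region where $|s_i|\le4$ for $i\le n$ and $|\arg s_i|\le2\pi$ for
$i\le b$.

\subsection{The polydiscs}

By Remark~\ref{rem:heights} and \eqref{eq:liouville} there is
$A=\poly(H)$, with $A\ge2$, such that every $s\in Z(H)\cap\cP'$ has
$|s_i|\le e^A$ for all $i$, and $|s_i|\ge e^{-A}$ for $i\le b$. Cover
the annulus $e^{-A}\le|w|\le1$ by $O(A)$ discs $|w-a|\le|a|/8$ with
centres in the annulus. Put $N=m+l$, and consider the polydiscs
$B\subset\C^N$ whose factors are
\begin{itemize}
\item one of these discs, for each of $s_1,\dots,s_b$;
\item the unit disc, for $x_1,\dots,x_m$ and $s_{b+1},\dots,s_n$;
\item the disc $|w|\le e^A$, for $s_{n+1},\dots,s_l$.
\end{itemize}
There are $\poly(H)$ of them. On $4B$ choose branches of
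$\log s_1,\dots,\log s_b$ with $|\arg s_i|\le2\pi$. This defines a map
$4B\to\widetilde\cP$, and composing with $\psi$ gives a holomorphic map
$\psi_B\colon4B\to X$ which depends only on $s_1,\dots,s_n$. It
satisfies $\pi(\psi_B(s))=s$ whenever $s\in\cP$. Put
\[
  Y_B=Y\circ\psi_B,\qquad
  \Sigma_B=\{(x,s)\in B: s\in Z(H)\cap\cP',\ x=\psi_B(s)\}.
\]
The projections of the sets $\Sigma_B$ cover $Z(H)\cap\cP'$, so it
remains to show that $\#\Sigma_B=\poly(H)$. By construction and
\eqref{eq:growth},
\begin{equation}\label{eq:B}
\begin{gathered}
  \text{the radii of $B$ are at least $e^{-\poly(H)}$, and}\\
  \text{the coordinates and $\norm{Y_B^{\pm1}}$ are bounded by
  $e^{\poly(H)}$ on $4B$.}
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:branch}
The points of $\Sigma_B$ are algebraic, of degree and height $\poly(H)$.
\end{Lem}

\begin{proof}
Let $(x',s)\in\Sigma_B$ and let $x$ be a preimage of $s$ as in the
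definition of $Z(H)$. Then $x'=\gamma x$ with $\gamma\in\Gamma$. As
$\Gamma$ preserves a lattice in $\fg$, it is enough to show that
$\log\norm\gamma=\poly(H)$ for some operator norm on $\fg_\R$.

Let $\theta_x$ be the Cartan involution of $\fg_\R$ at $x$, and use the
Euclidean norm given by $\theta_{x_0}$ and the Killing form. Any
$g\in\bG(\R)^+$ can be written as $\exp(v)k$, with $kx_0=x_0$ and
$\theta_{x_0}v=-v$. Here $k$ is orthogonal, $\ad v$ is self-adjoint with
spectrum symmetric about $0$, and
$\theta_{gx_0}=\exp(2\ad v)\theta_{x_0}$. The invariant distance
$\dist(x_0,gx_0)$ is the length of $v$. Therefore
\[
  \norm{g^{\pm1}}^2=\norm{\theta_{gx_0}},\qquad
  \log\norm g\ll\dist(x_0,gx_0).
\]
Writing $x=gx_0$ and $\gamma=(\gamma g)g^{-1}$, we get
$\log\norm\gamma\ll\dist(x_0,x')+\log\norm{\theta_x}$.

The point $x'$ is the image under $\psi$ of a point at Poincar\'e
distance $O(A)$ from a fixed point of $\widetilde\cP$. By the Schwarz
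lemma $\psi$ is Lipschitz, so $\dist(x_0,x')=O(A)$. The involution
$\theta_x$ is $-1$ on the sum of $\fg_x^{1,-1}$ and its complex
conjugate, and $+1$ on the orthogonal complement for the Killing form.
Its entries in a rational basis thus arise from the Pl\"ucker
coordinates of $x$ and their complex conjugates by a bounded number of
field operations. They have degree and height $\poly(H)$, and
\eqref{eq:liouville} gives $\log\norm{\theta_x}=\poly(H)$.
\end{proof}

\subsection{Lowering the dimension}

Fix one of the polydiscs $B$.

\begin{Prop}\label{prop:cut}
Let $V\subset\C^m\times U$ be a closed subvariety, defined and
irreducible over $\K$, of dimension $k\ge1$ and degree $\delta$. Then
some polynomial over $\K$ of degree $\poly(H+\delta)$ vanishes on
$\Sigma_B\cap V$ but not identically on $V$.
\end{Prop}

\begin{proof}
Abbreviate $\poly(H+\delta)$ to $\poly$. Call a polynomial over $\K$
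\emph{small} if its degree and the heights of its coefficients are
$\poly$. A bounded number of sums, products and derivatives preserves
smallness. A small polynomial is bounded by $e^{\poly}$ on $4B$. By
Lemma~\ref{lem:branch}, \eqref{eq:height} and \eqref{eq:liouville}, its
value at a point of $\Sigma_B$ is either zero or at least $e^{-\poly}$
in absolute value.

We may assume that every polynomial over $\K$ of degree at most $\delta$
which vanishes on $\Sigma_B\cap V$ vanishes on $V$, since otherwise we
are done.

\smallskip\noindent
\emph{Step 1: a vector field with algebraic trajectories.}
List the coordinates of $\C^N$ as $z_1,\dots,z_N$, so that
$z_1,\dots,z_k$ is a transcendence basis of $\K(V)$. For $j>k$ let
$P_j\in\K[z_1,\dots,z_k,z_j]$ be the irreducible polynomial vanishing on
$V$, scaled to have a coefficient equal to $1$. Projections do not
increase degrees, so $\deg P_j\le\delta$.

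We claim that $P_j$ is small. Consider the polynomials over $\Qb$ in the
same variables, of degree at most $\deg P_j$, which vanish at all
$\K$-conjugates of the points of $\Sigma_B\cap V$. They form a
Galois-stable space, which is therefore spanned by polynomials over
$\K$. By our assumption it is the line spanned by $P_j$. This line is
the solution space of a linear system in $\poly$ unknowns whose entries
have height $\poly$. By Cramer's rule the coefficients of $P_j$ are, up
to sign, quotients of minors of the system, and the claim follows from
\eqref{eq:height}.

Write $\partial_j=\partial/\partial z_j$ and put
\[
  J=\prod_{j>k}\partial_jP_j,\qquad
  \xi=J\Bigl(\partial_1-\sum_{j>k}
  \frac{\partial_1P_j}{\partial_jP_j}\,\partial_j\Bigr).
\]
Then $J$ and the coefficients of $\xi$ are small polynomials, and $J$
does not vanish identically on $V$. Near a point of $V$ where $J\ne0$,
the equations $P_j=0$ define a manifold of dimension $k$, which must
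coincide with $V$ there, and $z_1,\dots,z_k$ are local coordinates on
it. The field $\xi$ annihilates $z_2,\dots,z_k$ and all the $P_j$, while
$\xi z_1=J$. So the trajectory of $\xi$ through such a point is a germ
of an algebraic curve in $V$.

\smallskip\noindent
\emph{Step 2: a lower bound for a derivative.}
Define linear maps $a_j\colon\cM\to\C^m$, depending polynomially on
$z=(x,s)$, by
\[
  a_0(W)=(W_{i0}-x_iW_{00})_{1\le i\le m},\qquad
  a_{j+1}(W)=(\xi a_j)(W)+a_j\bigl(W\Omega(\xi)\bigr).
\]
By \eqref{eq:Y}, the functions $(\Phi_1,\dots,\Phi_m):=a_0(Y_B)$ on $4B$
vanish on $\Sigma_B$. Moreover, on $V$ near any point of $\Sigma_B$
where $J\ne0$, every constant matrix $g\in\cM$ satisfies
\begin{equation}\label{eq:der}
  \xi\bigl(a_j(gY_B)\bigr)=a_{j+1}(gY_B).
\end{equation}
The rank of $(a_0,\dots,a_j)\colon\cM\to\C^{m(j+1)}$ over $\K(V)$ is
nondecreasing in $j$ and at most $\dim\cM$. So there is $r\le\dim\cM$
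such that $\ba=(a_0,\dots,a_r)$ and $(\ba,a_{r+1})$ have the same rank.
Let $\Delta$ be a minor of $\ba$, of size equal to this rank, which does
not vanish identically on $V$. As $r$ is bounded, all minors of $\ba$
are small.

Let $z\in\Sigma_B\cap V$ with $J(z)\Delta(z)\ne0$, and let $\eta$ be the
norm of the vector $\ba(Y_B)$ at $z$. We show that
\begin{equation}\label{eq:eta}
  \eta\ge e^{-\poly}.
\end{equation}
We have $|\Delta(z)|\ge e^{-\poly}$, and all larger minors of $\ba$
vanish at $z$. Cramer's rule therefore gives $W\in\cM$ with
$\norm W\le e^{\poly}\eta$ and $\ba(W)=\ba(Y_B)$ at $z$. Put
\[
  g=1-WY_B(z)^{-1},
\]
so that the vector function $\ba(gY_B)$ vanishes at $z$.

On $V\cap\{\Delta\ne0\}$ the rows of $a_{r+1}$ are combinations of those
of $\ba$ with regular coefficients. By \eqref{eq:der}, the restriction
of $\ba(gY_B)$ to the trajectory through $z$ thus solves a homogeneous
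linear differential equation with holomorphic coefficients near $z$.
Vanishing at $z$, it vanishes identically. In particular $a_0(gY_B)=0$
along the trajectory. If $\norm{g-1}<c_0$, then by \eqref{eq:Y} the
points $(x,s)$ of the trajectory near $z$ satisfy $x=g\psi_B(s)$ and
$s=\pi(\psi_B(s))$, contrary to Lemma~\ref{lem:curves}. Hence
\[
  c_0\le\norm{g-1}\le\norm W\,\norm{Y_B(z)^{-1}}\le e^{\poly}\eta
\]
by \eqref{eq:B}, which proves \eqref{eq:eta}.

\smallskip\noindent
\emph{Step 3: the polynomial.}
Let $z$ be as in Step 2. By \eqref{eq:eta}, and \eqref{eq:der} with
$g=1$, there are $i\le m$ and $j\le r$ such that
$|\xi^j\Phi_i(z)|\ge e^{-\poly}$. The field $\xi$ is bounded by
$e^{\poly}$ on $2B$, and the radii of $B$ are at least $e^{-\poly}$. So
the trajectory through $z$ exists and stays in $2B$ for complex times of
modulus at most $\rho$, where $1\ge\rho\ge e^{-\poly}$. It stays in $V$
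by analytic continuation. Rescaling time by $\rho$ gives a holomorphic
map $\phi\colon\{|\tau|\le1\}\to V\cap2B$ with $\phi(0)=z$, and by
Cauchy's inequality
\[
  \max_{|\tau|\le1/2}|\Phi_i(\phi(\tau))|\ge
  \frac{(\rho/2)^j}{j!}\,|\xi^j\Phi_i(z)|\ge e^{-\poly}.
\]
Sort the points $z$ according to the index $i$. By \eqref{eq:B} and
Lemma~\ref{lem:branch}, Proposition~\ref{prop:aux} applies to the $i$-th
class, with the polydisc $2B$, the function $\Phi_i$ and a parameter of
size $\poly$. It yields a nonzero $Q_i\in\Z[z_1,\dots,z_k]$ of degree
$\poly$ vanishing on that class. The product
\[
  J\,\Delta\,Q_1\cdots Q_m
\]
has degree $\poly$ and vanishes on $\Sigma_B\cap V$. It is nonzero in
$\K(V)$, because $J$ and $\Delta$ are nonzero there and $z_1,\dots,z_k$
are algebraically independent.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:count}. The set
$\Sigma_B$ lies in the fixed variety $\C^m\times U$, of dimension $m+n$.
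Suppose that it lies in a union of $\K$-irreducible subvarieties of
dimension at most $k\ge1$ whose degrees have sum $\poly(H)$. Intersect
each member of dimension $k$ with the hypersurface given by
Proposition~\ref{prop:cut}. By B\'ezout's theorem we obtain a union of
the same kind, with $k-1$ in place of $k$. After $m+n$ steps $\Sigma_B$
is contained in a set of $\poly(H)$ points. Summing over the $\poly(H)$
polydiscs $B$ and the finitely many pairs $(U,\cP)$ gives
$\#Z(H)=\poly(H)$. \qed

\end{document}
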